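\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand{\Di}{\mathbb{D}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Db}{\bar D}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{C}[Th]{Corollary}
\newtheorem{Proposition}[Th]{Proposition}

\begin{document}
\title[A Short Proof of the Oka Principle on $M(H^\infty)$]{A Short Proof of the Oka Principle on the Maximal Ideal Space of ${\mathbf H^\infty}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brudnyi proved analogs of the Grauert and Ramspott theorems on the maximal ideal spaces of $H^\infty$ and of its subalgebras $\Co+I$, where $I$ is a closed ideal. We give a short proof of these theorems, for arbitrary complex Banach Lie groups and their homogeneous spaces. A Cauchy kernel with a Gaussian weight solves the equation $\bar\partial u+Au=f$ by a Neumann series, however large $A$ is. An ordinary differential equation then deforms a continuous isomorphism of bundles into a holomorphic one.
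\end{abstract}

\maketitle

\section{Introduction}
Let $\Di$ be the open unit disk and $H^\infty$ the uniform algebra of bounded holomorphic functions on it. Recall that the maximal ideal space $M(A)$ of a commutative unital Banach algebra $A$ is the compact space of its characters. We identify elements of $A$ with the continuous functions they define on $M(A)$. By Carleson's theorem \cite{C}, $M(H^\infty)$ is a compactification of $\Di$, so one can study holomorphic objects on $\Di$ which extend continuously to it.

On a Stein space, the holomorphic and topological classifications of principal bundles agree (Grauert \cite{Gra}; Bungart \cite{Bu} for Banach Lie groups), and so do the homotopy classifications of maps into a homogeneous space (Ramspott \cite{Ra}; see also Raeburn \cite{R}). Brudnyi \cite{Br3} showed that both statements hold on $M(H^\infty)$ and, more generally, on $M(\Co+I)$ for each closed ideal $I\subset H^\infty$. The obvious reduction to the theory of \cite{R} would require the approximation property of $H^\infty$, which fails according to the recent preprint \cite{LS}.

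The proof in \cite{Br3} builds on \cite{Br1}, \cite{Br2}. It uses the stable triviality of Banach vector bundles on $M(H^\infty)$, theorems of Runge, Cousin and Cartan type, the dimension and cohomology of $M(H^\infty)$, approximation of bundles by bundles on polyhedra, and the Oka principle on Stein domains. The proof below uses none of these. From the theory of $H^\infty$ it takes only the corona theorem, two standard properties of interpolating sequences, and Su\'arez's theorem that the trivial Gleason parts form a totally disconnected set. These facts, which also underlie the original proof, are stated in Section~4.1.

The idea is as follows. The failure of a smooth isomorphism $s$ of bundles to be holomorphic is measured by $\omega=s^{-1}\bar\partial s$. If
\[
\bar\partial u_t+(1-t)[\omega,u_t]=-\omega ,\qquad 0\le t\le1,
\]
then the flow $\partial_t s_t=s_tu_t$, $s_0=s$, changes $\omega$ into $(1-t)\omega$, and so $s_1$ is holomorphic. Thus only a linear equation has to be solved. We solve it by finding an equivalent sup norm in which $\bar\partial$ has a right inverse of arbitrarily small norm.

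The ingredients have the following sources. Cutoff functions adapted to Su\'arez's theorem, and an unweighted solution operator for $\bar\partial$ with data near interpolating sequences, are due to Brudnyi \cite{Br1}, \cite{Br4}. Our operator is a weighted variant of his, and we construct it from scratch. Solving $\bar\partial$ by means of interpolating functions goes back to Jones \cite{J}. The exponential factor in the kernel is of Berndtsson--Andersson type \cite{BA}, and absorbing lower order terms by a large weight is familiar from estimates of Carleman and H\"ormander type \cite{Ho}. The flow is Moser's method \cite{Mo}, applied to the gauge action on $\bar\partial$-operators, cf.\ \cite{AB}. The contribution of this paper is to combine these tools so that one estimate yields the whole Oka principle.

The paper is organized as follows. Sections 2 and 3 state the results for bundles and for maps. They include Theorems 2.9, 2.10 and 3.2 of \cite{Br3} in full generality; the further results of that paper (triviality criteria, direct limits, approximation and interpolation) are not treated here. Section 4 contains the linear theory, and Sections 5--7 contain the proofs of the theorems.

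\section{Oka Principle for Principal Bundles}
\subsection{Maximal Ideal Spaces of Algebras ${\mathbf H_I^\infty}$}
Fix a closed ideal $I\subset H^\infty$ and put
\[
H_I^\infty:=\Co+I,\qquad M:=M(H^\infty),\qquad X:=M(H_I^\infty).
\]
Let $Z\subset M$ be the set of common zeros of $I$. A character $\varphi$ of $H_I^\infty$ with $\varphi(h)\ne0$ for some $h\in I$ extends uniquely to $H^\infty$, by $f\mapsto\varphi(fh)/\varphi(h)$. A character vanishing on $I$ exists only if $I\neq H^\infty$, that is, if $Z\ne\emptyset$, and it is unique. Hence $X$ is the quotient of $M$ obtained by collapsing $Z$ to a point. For $I=H^\infty$ we have $X=M$. We regard $M\setminus Z$ and
\[
\Omega:=\Di\setminus Z
\]
as open subsets of $X$. A map from an open set $U\subset X$ to a complex Banach manifold $Y$ is called {\em holomorphic} if it is continuous on $U$ and holomorphic on $U\cap\Omega$. Such maps form the set $\mathcal O(U,Y)$.

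\subsection{Holomorphic Principal Bundles}
Let $G$ be a complex Banach Lie group with Lie algebra $\mathfrak g$. A {\em holomorphic structure} on a topological principal $G$-bundle over $U$ is an atlas of local trivializations whose transition functions $g_{ij}$ are holomorphic. Holomorphic Banach vector bundles are defined in the same way.

If $P$ and $P'$ have cocycles $g_{ij}$ and $g'_{ij}$ on a common cover $(U_i)$, then an isomorphism $s:P\to P'$ is a family of continuous maps $s_i:U_i\to G$ such that
\begin{equation}\label{iso}
s_i=g'_{ij}\,s_j\,g_{ij}^{-1}\quad\text{on }U_i\cap U_j .
\end{equation}
It is called holomorphic if all $s_i$ are holomorphic. Homotopies of isomorphisms are always taken through isomorphisms.

Everything will be deduced from the following result.

\begin{Th}\label{main}
Let $P,P'$ be holomorphic principal $G$-bundles on an open set $U\subset X$, let $s:P\to P'$ be a topological isomorphism, and let $K\subset U$ be compact. Then over some open neighbourhood of $K$ the isomorphism $s$ is homotopic to a holomorphic one.
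\end{Th}

The next two theorems say that forgetting the holomorphic structure gives a bijection between the holomorphic and the topological isomorphism classes of principal $G$-bundles on $X$.

\begin{Th}[Injectivity]\label{inj}
Topologically isomorphic holomorphic principal $G$-bundles on $X$ are holomorphically isomorphic.
\end{Th}

\begin{Th}[Surjectivity]\label{surj}
Every topological principal $G$-bundle on $X$ admits a holomorphic structure.
\end{Th}

\section{Oka Principle for Maps to Complex Homogeneous Spaces}
Let $G$ act holomorphically and transitively on a complex Banach manifold $Y$. One calls $Y$ a {\em Banach homogeneous space} if, for some $y\in Y$, the differential at the unit of the orbit map $\pi:G\to Y$, $\pi(g):=g\cdot y$, is surjective and has complemented kernel. By the implicit function theorem, the stabilizer $H$ of $y$ is then a complex Banach Lie subgroup and $\pi$ has local holomorphic sections, see \cite[Prop.\,1.4]{R}. Thus $\pi$ is a holomorphic principal $H$-bundle.

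\begin{Th}\label{maps}
Let $Y$ be a complex Banach homogeneous space.
\begin{itemize}
\item[(1)] Every continuous map $X\to Y$ is homotopic to a holomorphic map.
\item[(2)] Two homotopic holomorphic maps $X\to Y$ are homotopic through holomorphic maps.
\end{itemize}
\end{Th}

\section{Auxiliary Results}
\subsection{Facts about ${\mathbf H^\infty}$}
We use the following published results. Finite sequences count as interpolating.
\begin{itemize}
\item[(A)] (Carleson \cite{C}.) The disk $\Di$ is dense in $M$.
\item[(B)] (Hoffman \cite{H}, Su\'arez \cite{S}.) Let $M_s$ be the set of points of $M$ which lie in the closure of no interpolating sequence; these are the trivial Gleason parts. Then $M_s$ is compact and totally disconnected.
\item[(C)] (\cite[Ch.\,VII, Th.\,2.1 and Ch.\,X, Lm.\,1.4]{Ga}.) Let $(z_n)$ be an interpolating sequence with Blaschke product $b$. There are $F_n\in H^\infty$ with $F_n(z_n)=1$ and $\sup_{\Di}\sum_n|F_n|<\infty$. Also, for some $r>0$ the set $\{z\in\Di:|b(z)|<r\}$ is a disjoint union of domains $D_n\ni z_n$, each of which is mapped by $b$ biholomorphically onto $\{|\lambda|<r\}$.
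\end{itemize}

Let $\Sigma\subset X$ be the image of $M_s\cup Z$. This compact set is totally disconnected. Indeed, of two distinct points of $\Sigma$ at least one lies in $M_s\setminus Z$. It has a clopen neighbourhood in $M_s$ which misses $Z$ and the other point, and this neighbourhood is clopen in $\Sigma$.

\subsection{Tame Maps}
Put
\[
\Db:=(1-|z|^2)\frac{\partial}{\partial\bar z}.
\]
Let $B$ be a complex Banach space and $U\subset X$ an open set. A Borel map $f:U\cap\Omega\to B$ is called {\em admissible on $U$} if it vanishes near $U\cap\Sigma$ and $f(K\cap\Omega)$ is relatively compact for each compact $K\subset U$. This condition is local on $U$. It is preserved under multiplication by norm continuous operator-valued functions on $U$, so it makes sense for sections of Banach vector bundles. If an admissible map vanishes outside a compact subset of $U$, then its extension by zero is admissible on $X$.

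A continuous map $v:U\to B$ is called {\em tame} if it is $C^\infty$ on $U\cap\Omega$ and $\Db v$ is admissible on $U$. Holomorphic maps are tame. For holomorphic $\Phi$ we have $\Db(\Phi\circ v)=\Phi'(v)\Db v$, so a holomorphic function of finitely many tame maps is tame. In particular, tameness makes sense for maps into complex Banach manifolds and, by \eqref{iso}, for isomorphisms of holomorphic bundles.

\begin{Lm}\label{cut}
If $K\subset U$ is compact, then there is a tame function $\chi:X\to[0,1]$ which equals $1$ near $K$ and has $\supp\chi\subset U$.
\end{Lm}
\begin{proof}
Split $\Sigma$ into disjoint compact sets $\Sigma_0\supset\Sigma\setminus U$ and $\Sigma_1\supset\Sigma\cap K$. The compact sets $K_0:=\Sigma_0\cup(X\setminus U)$ and $K_1:=\Sigma_1\cup K$ are disjoint. By the Stone--Weierstrass theorem there is a real polynomial $\varphi$ in the real and imaginary parts of elements of $H_I^\infty$ such that $\varphi<0$ on $K_0$ and $\varphi>1$ on $K_1$. Put $\chi:=\eta\circ\varphi$, where $\eta:\RR\to[0,1]$ is smooth, equals $0$ on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. Then $\chi$ is locally constant near $K_0\cup K_1\supset\Sigma$, and $\Db\chi$ is bounded by the Schwarz--Pick lemma.
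\end{proof}

We call such functions {\em cutoffs}. If $\chi_1,\dots,\chi_n$ are cutoffs, then the tame functions $\chi_k\prod_{l<k}(1-\chi_l)$ form a partition of unity on $\bigcup_k\{\chi_k=1\}$. Hence every continuous $B$-valued map on a compact subset of $X$ is a uniform limit of tame maps.

\subsection{A Weighted Estimate}
For a compact set $S\subset X\setminus\Sigma$, let $\mathcal F_S(B)$ be the space of Borel maps $\Omega\to B$ which vanish outside $S$ and have relatively compact range. It is a Banach space in the sup norm. Every map admissible on $X$ belongs to some $\mathcal F_S(B)$. In the rest of this section, differential equations are understood in the sense of distributions.

\begin{Proposition}\label{key}
For every $\delta>0$ there are a function $p$ on $\Di$, bounded between two positive constants, and a linear operator $T:\mathcal F_S(B)\to C(X,B)$ such that
\[
\Db Tf=f\quad\text{on }\Omega\qquad\text{and}\qquad \|Tf\|_p\le\delta\|f\|_p ,
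\]
where $\|f\|_p:=\sup_{z\in\Omega}p(z)\|f(z)\|$.
\end{Proposition}
\begin{proof}
The weight will depend on a parameter $\tau>0$. Constants denoted by $C$ do not depend on $\tau$, $f$, $n$ or the variables.

\smallskip
\noindent{\em Localization.} Let $x\in S$. Since $x\notin M_s\cup Z$, there are an interpolating Blaschke product $b$ with $b(x)=0$ and a function $h\in I$ with $|h(x)|>1$. Take $F_n$, $D_n$ and $r$ from (C), and let $w_n:\{|\lambda|<r\}\to D_n$ be the inverse of $b$. The functions $F_n\circ w_n$ are uniformly bounded and equal $1$ at $0$. Applying the Schwarz--Pick lemma to them and to $w_n$, we find $\varepsilon\in(0,r/2)$ such that for all $n$
\begin{equation}\label{branches}
|F_n(w_n(\lambda))|\ge\tfrac12,\qquad |w_n'(\lambda)|\le C\bigl(1-|w_n(\lambda)|^2\bigr),\qquad |\lambda|<\varepsilon .
\end{equation}
The set $W:=\{|b|<\varepsilon,\ |h|>1\}\subset M\setminus Z$ is an open neighbourhood of $x$.

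Cover $S$ by finitely many such sets. Let $\bb=(b_1,\dots,b_N)$ list their Blaschke products, and put
\[
p(z):=e^{-\tau|\bb(z)|^2},
\]
where $|\cdot|$ is the Euclidean norm on $\Co^N$. Partition $S$ into Borel pieces subordinate to the cover. It suffices to construct $T$, with $\|Tf\|_p\le C\tau^{-1/2}\|f\|_p$, for $f$ vanishing outside one of the sets $W$. We can then add the $N$ operators and take $\tau$ large.

\smallskip
\noindent{\em The kernel.} For $z\in\Di$ and $w\in W\cap D_n$ put
\[
Q(z,w):=\frac{F_n(z)\,h(z)}{F_n(w)\,h(w)}\,\exp\bigl(2\tau\langle\bb(z)-\bb(w),\bb(w)\rangle\bigr),
\]
where $\langle\cdot,\cdot\rangle$ is the Hermitian product, linear in the first argument. With $m$ denoting area, define
\begin{equation}\label{T}
Tf(z):=\frac1\pi\int_{W\cap\Di}\frac{Q(z,w)}{z-w}\,\frac{f(w)}{1-|w|^2}\,dm(w).
\end{equation}
On each $D_n$ substitute $w=w_n(\lambda)$. This gives
\begin{equation}\label{T2}
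Tf(z)=\int_{|\lambda|<\varepsilon}\frac{R(z,\lambda)}{b(z)-\lambda}\,dm(\lambda),
\end{equation}
where
\[
R(z,\lambda):=\frac1\pi\sum_{n:\,w_n\in W}Q(z,w_n)\,\frac{b(z)-b(w_n)}{z-w_n}\,\frac{|w_n'|^2}{1-|w_n|^2}\,f(w_n)
\]
and $w_n$, $w_n'$ are evaluated at $\lambda$. Absolute convergence is checked next.

\smallskip
\noindent{\em The estimate.} The Schwarz--Pick lemma gives
\[
\left|\frac{b(z)-b(w)}{z-w}\right|\le\frac{2}{|1-\bar wz|}\le\frac{4}{1-|w|^2}.
\]
By \eqref{branches}, the product of the two fractions in each term of $R$ is therefore at most $C$ in modulus. Further,
\[
2\operatorname{Re}\langle\bb(z)-\bb(w),\bb(w)\rangle=|\bb(z)|^2-|\bb(w)|^2-|\bb(z)-\bb(w)|^2,
\]
and $b$ is a component of $\bb$. Hence
\[
p(z)\,|Q(z,w_n)|\le 2\,|F_n(z)h(z)|\,e^{-\tau|b(z)-\lambda|^2}\,p(w_n).
\]
Summing over $n$ and using $\sum_n|F_n|\le C$, we obtain
\begin{equation}\label{R}
p(z)\,\|R(z,\lambda)\|\le C\,|h(z)|\,e^{-\tau|b(z)-\lambda|^2}\,\|f\|_p ,
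\end{equation}
and the same bound holds if the terms of $R$ are replaced by their norms. Since $\int_\Co e^{-\tau|\lambda|^2}|\lambda|^{-1}dm(\lambda)=\pi^{3/2}\tau^{-1/2}$, it follows that
\begin{equation}\label{est}
p(z)\,\|Tf(z)\|\le C\tau^{-1/2}\,|h(z)|\,\|f\|_p,\qquad z\in\Di .
\end{equation}
This is the required estimate. We have also shown that the integral of the norm of the integrand in \eqref{T} is bounded in $z$, so Fubini's theorem applies. As $Q(\cdot,w)$ is holomorphic, $Q(w,w)=1$, and $1/(\pi z)$ is a fundamental solution of $\partial/\partial\bar z$, we get $\Db Tf=f$.

\smallskip
\noindent{\em Continuity on $X$.} First let $f$ be scalar. The function $R$ is measurable, bounded by \eqref{R}, and holomorphic in $z$. The map $\zeta\mapsto 1/(\zeta-\cdot)$ is continuous from $\Co$ to $L^1(\{|\lambda|<\varepsilon\})$. Therefore
\[
\Phi_\zeta(z):=\int_{|\lambda|<\varepsilon}\frac{R(z,\lambda)}{\zeta-\lambda}\,dm(\lambda)
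\]
defines a norm continuous map $\zeta\mapsto\Phi_\zeta$ from $\Co$ to $H^\infty$. By \eqref{T2}, the function $x\mapsto\Phi_{b(x)}(x)$ is a continuous extension of $Tf$ to $M$.

A $B$-valued $f$ with relatively compact range is a uniform limit of Borel maps which take finitely many values and vanish where $f$ does. By the scalar case, \eqref{est} and (A), $Tf$ again extends continuously to $M$. The factor $|h|$ in \eqref{est} and (A) show that this extension vanishes on $Z$. Hence it descends to $X$.
\end{proof}

\subsection{Linear Equations}
Let $L(B)$ denote the algebra of bounded operators on $B$.

\begin{C}\label{system}
If $a:\Omega\to L(B)$ and $f:\Omega\to B$ are admissible on $X$, then the equation $\Db v+av=f$ on $\Omega$ has a solution $v\in C(X,B)$.
\end{C}
\begin{proof}
Choose $S$ so that $a$ and $f$ vanish outside it, and apply Proposition \ref{key} with $\delta\sup\|a\|<1$. The operator $g\mapsto a\,Tg$ maps $\mathcal F_S(B)$ into itself and has norm less than $1$ with respect to the complete norm $\|\cdot\|_p$. Take $v:=T(1+aT)^{-1}f$.
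\end{proof}

Since $a$ may be arbitrarily large, it can also absorb the errors made in patching local solutions.

\begin{C}\label{linear}
Let $E$ be a holomorphic Banach vector bundle with fibre $B$ on an open set $U\subset X$, and let $K\subset U$ be compact. Let $A$ and $f$ be sections of $\operatorname{End}E$ and $E$ which are smooth on $U\cap\Omega$ and admissible on $U$. Then $E$ has a continuous section $u$ on an open neighbourhood $V$ of $K$ which is smooth on $V\cap\Omega$ and satisfies $\Db u+Au=f$ there.
\end{C}
\begin{proof}
Choose cutoffs $\chi_1,\dots,\chi_n$ such that the interiors of the sets $\{\chi_j=1\}$ cover $K$ and each $\supp\chi_j$ lies in the domain of a holomorphic trivialization $e_j(x):B\to E_x$. Let $V$ be the union of these interiors, and partition it into Borel sets $V_j\subset\{\chi_j=1\}$. Consider the system
\[
\Db v_i+\sum_j \mathbf 1_{V_i}\,e_i^{-1}(\Db\chi_j+\chi_jA)\,e_j\,v_j=\mathbf 1_{V_i}\,e_i^{-1}f,\qquad 1\le i\le n .
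\]
Its coefficients and right-hand sides, extended by zero, are admissible on $X$. So Corollary \ref{system} gives a solution $(v_i)\in C(X,B^n)$. Apply $\chi_ie_i$ to the $i$th equation and sum over $i$. Since $\sum_i\chi_i\mathbf 1_{V_i}=1$ on $V$, the section $u:=\sum_j\chi_je_jv_j$ satisfies $\Db u+Au=f$ on $V\cap\Omega$.

Smoothness follows from the interior estimates for $\partial/\partial\bar z$: if $\partial u/\partial\bar z$ is locally bounded, then $u$ is locally $C^{1/2}$, and if $\partial u/\partial\bar z$ is locally $C^{k,1/2}$, then $u$ is locally $C^{k+1,1/2}$. These scalar estimates pass to $B$-valued maps by testing against the unit ball of $B^*$. We apply them repeatedly to $\Db u=f-Au$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{inj}}
\begin{proof}[Proof of Theorem \ref{main}]
{\em Step 1: making $s$ tame.} This is the usual smoothing argument, cf.\ \cite[\S6.7]{St}. Choose cutoffs $\chi_1,\dots,\chi_n$ such that the interiors of the sets $\{\chi_j=1\}$ cover $K$, both bundles are holomorphically trivialized near $\supp\chi_j\subset U$, and the corresponding representative $s_j$ satisfies
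\begin{equation}\label{charts}
s_j(\supp\chi_j)\subset\Delta_j,\qquad 1\le j\le n,
\end{equation}
where $\Delta_j\subset G$ is an open set identified biholomorphically with a ball in $\mathfrak g$.

For $j=1,\dots,n$ in turn, choose a tame map $\sigma_j$ approximating the current $s_j$ on $\supp\chi_j$, and modify $s$ over this set by replacing $s_j$ with
\[
(1-\chi_j)s_j+\chi_j\sigma_j ,
\]
computed in the ball $\Delta_j$. By compactness, all the inclusions \eqref{charts} persist if the approximation is close enough. The new isomorphism is homotopic to the old one along straight segments. It is tame on the interior of $\{\chi_j=1\}$ and on every open set where the old one was tame. After $n$ steps, shrinking $U$ around $K$, we may assume that $s$ is tame on $U$.

\smallskip
\noindent{\em Step 2: the linear equation.} For a smooth $G$-valued map $\sigma$ of $z=\xi+i\eta$, write
\[
\sigma^{-1}\Db\sigma:=\tfrac12(1-|z|^2)\bigl(\sigma^{-1}\partial_\xi\sigma+i\,\sigma^{-1}\partial_\eta\sigma\bigr)\in\mathfrak g,
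\]
where tangent vectors are carried to $\mathfrak g$ by left translation. This expression vanishes identically if and only if $\sigma$ is holomorphic. Put $\omega_i:=s_i^{-1}\Db s_i$. These maps are smooth and admissible because $s$ is tame. As $g_{ij}$ and $g_{ij}'$ are holomorphic, \eqref{iso} gives
\[
\omega_i=\Ad(g_{ij})\,\omega_j .
\]

Let $E$ be the holomorphic vector bundle on $U$ with fibre $C([0,1],\mathfrak g)$ and transition functions $\Ad(g_{ij})$, acting pointwise in $t\in[0,1]$. Apply Corollary \ref{linear} with $(Au)_t:=(1-t)[\omega,u_t]$ and $f_t:=-\omega$. We obtain a neighbourhood $V$ of $K$ and continuous maps $u_i:U_i\cap V\to C([0,1],\mathfrak g)$, smooth over $\Omega$, such that $u_i=\Ad(g_{ij})u_j$ and
\begin{equation}\label{ut}
\Db u_{i,t}+(1-t)[\omega_i,u_{i,t}]=-\omega_i .
\end{equation}

\smallskip
\noindent{\em Step 3: the flow.} For each $x\in U_i\cap V$ solve the ordinary differential equation
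\[
s_{i,t}(x)^{-1}\,\partial_t s_{i,t}(x)=u_{i,t}(x),\qquad s_{i,0}(x)=s_i(x).
\]
The solution exists on all of $[0,1]$, because by left invariance the local existence time does not depend on the initial point. It depends smoothly on the data $s_i(x)\in G$ and $u_i(x)\in C([0,1],\mathfrak g)$. Hence it is continuous in $(x,t)$ and smooth in $x$ over $\Omega$. On overlaps, $g'_{ij}s_{j,t}g_{ij}^{-1}$ solves the same initial value problem as $s_{i,t}$, so the two coincide. Thus $s_t:=(s_{i,t})$ is a homotopy of isomorphisms over $V$.

Put $\omega_{i,t}:=s_{i,t}^{-1}\Db s_{i,t}$. The Maurer--Cartan equation gives, at each point of $U_i\cap V\cap\Omega$,
\[
\partial_t\omega_{i,t}=\Db u_{i,t}+[\omega_{i,t},u_{i,t}],\qquad \omega_{i,0}=\omega_i .
\]
By \eqref{ut}, the function $(1-t)\omega_i$ solves this linear initial value problem too. Therefore $\omega_{i,t}=(1-t)\omega_i$. In particular $\omega_{i,1}=0$, so $s_t$ is holomorphic for $t=1$.
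\end{proof}

\begin{proof}[Proof of Theorem \ref{inj}]
Take $K=U=X$ in Theorem \ref{main}.
\end{proof}

\section{Proof of Theorem \ref{surj}}
Let $P$ be a topological principal $G$-bundle on $X$. Call a compact set $K\subset X$ {\em good} if $P$ has a holomorphic structure over an open neighbourhood of $K$. By local triviality, $X$ is a finite union of good sets. So it suffices to show that the union of two good sets $K_1$, $K_2$ is good.

Let $P_i$ be a holomorphic structure on $P$ over an open set $U_i\supset K_i$. Apply Theorem \ref{main} to the identity map $P_1\to P_2$ over $U_1\cap U_2$. We get an open set $V$ with $K_1\cap K_2\subset V\subset U_1\cap U_2$ and a homotopy $s_t$ of automorphisms of $P|_V$ from the identity to a holomorphic isomorphism $P_1|_V\to P_2|_V$.

Take a cutoff $\chi$ supported in $V$ and equal to $1$ on an open set $W\supset K_1\cap K_2$. The automorphism which equals $s_{\chi(x)}$ over $x\in V$ extends by the identity to an automorphism of $P$. Replacing $P_1$ with its image under this automorphism, we may assume that $P_1$ and $P_2$ agree over $W$.

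The compact sets $K_i\setminus W$ are disjoint, so they have disjoint open neighbourhoods $N_i\subset U_i$. The sets $W\cup N_1$ and $W\cup N_2$ intersect exactly in $W$. Hence the restrictions of $P_1$ and $P_2$ to these sets combine into a holomorphic structure over $W\cup N_1\cup N_2\supset K_1\cup K_2$. \qed

\section{Proof of Theorem \ref{maps}}
We use the principal $H$-bundle $\pi:G\to Y$ of Section~3. The argument for (2), including the use of loop groups, is modelled on \cite[Sec.\,10]{Br3}.

\smallskip
(1) Let $f\in C(X,Y)$. By Theorem \ref{surj}, the $H$-bundle $f^*G$ has a holomorphic structure. That is, there are an open cover $(U_i)$ of $X$ and continuous maps $s_i:U_i\to G$ with $\pi\circ s_i=f$ such that the $H$-valued maps $h_{ij}:=s_i^{-1}s_j$ are holomorphic. By \eqref{iso}, the family $(s_i)$ is an isomorphism from the holomorphic $G$-bundle with cocycle $h_{ij}$ to the trivial bundle. Theorem \ref{main} deforms it to a holomorphic one through families $(s_{i,t})$ with $s_{i,t}h_{ij}=s_{j,t}$. The maps $\pi\circ s_{i,t}$ agree on overlaps and define a homotopy from $f$ to a holomorphic map.

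\smallskip
(2) Let $f_t$ be a homotopy between $f_0,f_1\in\mathcal O(X,Y)$. An isomorphism of $H$-bundles $f_0^*G\to f_t^*G$ is the same thing as left multiplication by a map $g\in C(X,G)$ with $g\cdot f_0=f_t$. The covering homotopy theorem \cite[Ch.\,4, \S9]{Hus} thus gives a path $g_t$ in $C(X,G)$ with $g_0\equiv1$ and $g_t\cdot f_0=f_t$. By Theorem \ref{main} for the group $H$, the map $g_1$ is homotopic to some $g\in\mathcal O(X,G)$ with $g\cdot f_0=f_1$. In particular, $g$ is homotopic to the constant $1$ and takes values in the identity component $G_0$ of $G$.

Let $\mathcal G$ be the complex Banach Lie group of continuous paths $\gamma:[0,1]\to G$ with $\gamma(0)=1$. The homomorphism $\mathcal G\to G_0$, $\gamma\mapsto\gamma(1)$, is surjective, and its differential at the unit has the bounded right inverse $v\mapsto(tv)_{t\in[0,1]}$. So $G_0$ is a homogeneous space of $\mathcal G$, and $\mathcal G\to G_0$ is a holomorphic principal bundle whose fibre is the group of based loops.

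A homotopy from $1$ to $g$ is a continuous section of the holomorphic bundle $g^*\mathcal G$, which is therefore topologically trivial. By Theorem \ref{inj} it has a holomorphic section. In other words, there is $\gamma\in\mathcal O(X,\mathcal G)$ with $\gamma(x)(1)=g(x)$ for all $x$. The maps
\[
x\mapsto\gamma(x)(t)\cdot f_0(x),\qquad 0\le t\le1,
\]
are holomorphic and join $f_0$ to $f_1$. \qed

\end{document}
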